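# CHIRAL DIFFERENTIAL OPERATORS: FORMAL LOOPS IN AN ARBITRARY LIE GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung related the equivariant first Pontrjagin class to the problem of lifting an action of a compact connected Lie group to a "formal loop group action" on chiral differential operators (CDOs). In the first half of this paper we solve the lifting problem, and classify the lifts, for every action of every Lie group. The complete obstruction is a refinement of the Pontrjagin class. It is topological for proper actions, but not in general. In the second half we determine the invariant subalgebra on any principal bundle, answering a question of Cheung, and compute the semi-infinite cohomology of any locally free action in all degrees.

## §1. Introduction

Sheaves of *chiral differential operators (CDOs)* are sheaves of vertex algebras that look locally like a $\beta\gamma$-system. Gorbounov, Malikov and Schechtman showed that their existence is governed by the second Chern character [GMS1, GMS2], and Bressler explained this fact through Courant algebroids [Br]; see [BN] for a recent deformation-theoretic account. When a group acts on the underlying space, one wants its affine Lie algebra to act on the CDOs. Such actions were constructed on groups and certain homogeneous spaces in [AG, GMS3]. Cheung [C] studied them on any smooth manifold with an action of a compact connected Lie group.

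In the first half of this paper we remove all hypotheses on the group and the action. The method of [C] rests on an invariant connection and the Cartan model, and neither is available in this generality. We use instead a description of CDOs on the frame bundle that involves no connection, so that every diffeomorphism respects it.

The second half concerns reduction. The semi-infinite cohomology of CDOs has been computed for an algebraic group acting on itself [AG], for some homogeneous bundles [GMS3], and in degree zero for Riemannian frame bundles with particular coefficients [C]. For linear representations of reductive groups, see [Bu, ADS]. We treat all locally free actions, all degrees and general coefficients.

**§1.1. Overview of the paper.** Let a Lie group $G$ act on a manifold $P$, with homotopy quotient $P_G$, and let $\lambda$ be an invariant symmetric bilinear form on $\mathfrak g$. §2 recalls the groups $\hat H^*_G(P)$ and $\hat H^*(P_G,P)$ obtained from the simplicial de Rham complex by discarding functions and $1$-forms. The classes $p_1(P)_G$ and $\lambda(P)$ have canonical refinements $\hat p_1(P)_G,\hat\lambda(P)\in\hat H^4_G(P)$. After a study of Courant algebroids in §3, we attach to each sheaf of CDOs $\mathcal V$ a class $o(\mathcal V,\lambda)\in\hat H^4(P_G,P)$ and prove the main result in §4:

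**Theorem 4.8.** *The $G$-action lifts to a formal loop group action of level $\lambda$ on a given $\mathcal V$ if and only if $o(\mathcal V,\lambda)=0$. It lifts to some sheaf of CDOs if and only if*
$$8\pi^2\hat p_1(P)_G=\hat\lambda(P),$$
*and then the isomorphism classes of solutions form a torsor over $\hat H^3_G(P)$. For a proper action both conditions can be tested in ordinary cohomology.*

For $G$ compact and connected this recovers [C, Theorem 3.11], with one correction: the equation $8\pi^2p_1(P)_G=\lambda(P)$ is sufficient only if the sheaf of CDOs may vary (Corollary 4.9). Without properness that equation can hold while no sheaf of CDOs admits a lift of any level. This happens for $SL_3(\mathbb R)$ acting on $\mathbb{RP}^2$ (Example 4.10). There is also an algebraic version, in which the criterion is topological for reductive groups acting on projective varieties (Theorem 4.13).

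Now let $P\to M$ be a principal $G$-bundle and let $\mathcal V$ carry a formal loop group action. §5 settles a question left open in [C, §4.4]:

**Theorem 5.3.** *At every level, the invariant subalgebra of $\mathcal V(P)$ is freely generated by its components of weights $0$ and $1$.*

§6 shows that for any locally free action the Feigin complex resolves a single sheaf. For principal bundles this gives:

**Theorems 6.3 and 6.4.** *If $G$ is connected and $W$ is a positive-energy module of the complementary level with finite-dimensional weight spaces, then*
$$H^{\frac\infty2+k}\big(\hat{\mathfrak g},\mathcal V(P)\otimes W\big)\cong\mathcal E_W(M)\otimes H^k(G)$$
*for a filtered sheaf $\mathcal E_W$ with explicit graded pieces. For any $G$, the functor $\mathcal V\mapsto\mathcal E_{\mathbb C}$ is an equivalence from CDOs on $P$ with an action of level $-\lambda_{\rm ad}$ to CDOs on $M$.*

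Compare [C, Theorem 6.11], which treats $k=0$ and $W=\mathbb C$ when $G$ is compact and $P$ lifts the oriented orthonormal frame bundle.

**§1.2. Notations and conventions.** Manifolds and Lie groups are second countable. Functions, tensors, bilinear forms and cohomology are complex. A vector bundle is identified with its sheaf of sections. Groups act on manifolds on the right, $R_g$ is the action of $g$, and $A^P$ is the vector field generated by $A\in\mathfrak g$. Lie derivatives are written $\mathcal L$. For a representation $\rho$ we put $\lambda_\rho(A,A')=\operatorname{Tr}\rho(A)\rho(A')$. The mode $u_n$ of an element of a vertex algebra lowers weights by $n$. Sections and cohomology of graded sheaves are taken weight by weight. Repeated indices are summed.

## §2. CDOs and Equivariant Cohomology

This section collects the known results that we use.

**§2.1. Sheaves of CDOs.** References are [MSV], [GMS2] and [C, §2 and Appendix]. The *model* on an open set $U\subset\mathbb R^d$ is the vertex algebra
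$$C^\infty(U)\otimes\mathbb C[x^i_{-n},y_{i,-n}]_{n>0},\qquad [y_{i,n},x^j_m]=\delta_i^j\delta_{n,-m},$$
where $x^i_0=x^i$ and $y_{i,0}=\partial_i$. The field of a function $f$ is the Taylor expansion of $f(\sum x_nz^{-n})$ about $x_0$. A *sheaf of CDOs* on a $d$-manifold $P$ is a sheaf of graded vertex algebras $\mathcal V$ with $\mathcal V_0=C^\infty_P$ that is isomorphic to the model in some chart around each point. Isomorphisms are understood to be the identity in weight zero.

There is an exact sequence $0\to T^*P\to\mathcal V_1\to TP\to0$. The image $X$ of $v\in\mathcal V_1$ is its *symbol*, and $v_0f=Xf$. For a $1$-form $\alpha$,
$$\alpha_{-1}f=f\alpha,\qquad v_1\alpha=\alpha_1v=\alpha(X),\qquad v_0\alpha=\mathcal L_X\alpha,\qquad \alpha_0v=-\iota_Xd\alpha.\tag{2.1}$$
In the model, put $\sigma X=y_{i,-1}X^i$ and let $X'=(\partial_jX^i)$ be the Jacobian matrix. Then
$$\begin{aligned}(\sigma X)_{-1}f&=\sigma(fX)+\partial_if\,dX^i,\\ (\sigma X)_1\sigma Y&=-\operatorname{Tr}(X'Y'),\\ (\sigma X)_0\sigma Y&=\sigma[X,Y]-\operatorname{Tr}(dX'\cdot Y').\end{aligned}\tag{2.2}$$

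The extension $\mathcal V_1$ with these three products is the *vertex algebroid* of $\mathcal V$, and it generates $\mathcal V$ freely. Thus isomorphisms of CDOs are the same as isomorphisms of extensions that preserve the three products. The automorphisms of $\mathcal V$ are the maps $v\mapsto v+\iota_X\varphi$ with $\varphi$ a closed $2$-form.

**§2.2. Truncated equivariant cohomology.** Let a Lie group $K$ act on $N$. The manifolds $N\times K^p$ form the nerve of the action groupoid. Let $\partial$ be the alternating sum of pullbacks along the faces. Symbolically,
$$(\partial H)(x,k)=H(xk)-H(x),\qquad(\partial B)(x,k,l)=B(xk,l)-B(x,kl)+B(x,k).$$
The double complex $\Omega^q(N\times K^p)$, with $D=\partial+(-1)^pd$, computes $H^*_K(N)$ [BSS]. Let $C^*_K(N)$ be the subcomplex with $q\ge2$, and $\hat H^*_K(N)$ its cohomology. Note that $\hat H^2_K(N)$ is the space of closed basic $2$-forms. For the trivial group we omit the subscript; then $\hat H^n(N)=H^n(N)$ for $n\geq3$.

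We need two facts.

- **(M)** A map of actions that is a Morita equivalence of action groupoids induces isomorphisms on the $\partial$-cohomology of $q$-forms for each $q$, and hence on $\hat H^*$ [Be]. Examples are the quotient by a normal subgroup acting freely and properly, and the inclusion of a point with its stabilizer into a transitive action.
- **(V)** For a proper action, the $\partial$-cohomology of $\Omega^q(N\times K^\bullet)$ vanishes in degrees $p>q$ [AC].

Finally, $\hat H^*(N_K,N)$ denotes the cohomology of the kernel of the restriction $C^*_K(N)\to C^*(N)$. It maps to the relative group $H^*(N_K,N)$.

**§2.3. Characteristic classes.** Let $c$ be an $\operatorname{Ad}K$-invariant symmetric bilinear form on $\mathfrak k$. With $\theta^\ell=k^{-1}dk$ and $\theta^r=dk\,k^{-1}$, put
$$\eta_c=\tfrac1{12}c(\theta^r\wedge[\theta^r\wedge\theta^r])\in\Omega^3(K),\qquad\omega_c=\tfrac12c(\theta^\ell_1\wedge\theta^r_2)\in\Omega^2(K\times K).$$
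These satisfy $d\eta_c=0$, $\partial\eta_c=d\omega_c$ and $\partial\omega_c=0$. Hence
$$\Phi_c=\omega_c-\eta_c\in C^4_K(N)$$
is a cocycle. The cocycle $-2\Phi_c$ is the Bott–Shulman representative of the Chern–Weil class $c(N)\in H^4_K(N)$ [BSS, W]. We define $\hat c(N)=-2[\Phi_c]\in\hat H^4_K(N)$.

## §3. Group Actions on Courant Algebroids

In this section we show that the primitives of $\Phi_c$ describe actions on exact Courant algebroids.

**§3.1. Exact Courant algebroids.** For a closed $3$-form $H$ on $N$, let $E_H=TN\oplus T^*N$ with
$$\langle X+\xi,Y+\zeta\rangle=\xi(Y)+\zeta(X),\qquad[X+\xi,Y+\zeta]=[X,Y]+\mathcal L_X\zeta-\iota_Yd\xi+\iota_Y\iota_XH.$$
The projection to $TN$ is the *anchor*. If $u,v$ have anchors $X,Y$, then
$$[u,fv]=f[u,v]+(Xf)v,\qquad[fu,v]=f[u,v]-(Yf)u+\langle u,v\rangle df.$$
Exact Courant algebroids can be glued over open covers, and each is isomorphic to some $E_H$. The isomorphisms $E_H\to E_{H'}$ are the maps $e^\varphi(X+\xi)=X+\xi+\iota_X\varphi$ with $d\varphi=H-H'$ [Š].

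**Definition 3.2.** A *$K$-action of level $c$* on an exact Courant algebroid $E$ consists of a smooth action by automorphisms covering the action on $N$, and a linear map $\psi:\mathfrak k\to\Gamma(E)$ such that $\psi(a)$ has anchor $a^N$ and
$$k\cdot\psi(a)=\psi(\operatorname{Ad}_ka),\qquad\tfrac d{dt}\big|_0e^{ta}\cdot u=[\psi(a),u],\qquad\langle\psi(a),\psi(b)\rangle=c(a,b).$$

*Preparation.* On $E_H$ write $k\cdot u=e^{\beta_k}R_k^*u$ and $\psi(a)=a^N+h_a$. Put $\dot\beta_a=\frac d{dt}|_0\beta_{e^{ta}}$, and abbreviate $a^N$ to $a$ when it is used as a tangent vector to $N$. The definition then amounts to five equations:
$$\beta_{kl}=\beta_k+R_k^*\beta_l,\tag{3.1}$$
$$R_k^*h_a=h_{\operatorname{Ad}_ka}-\iota_{\operatorname{Ad}_ka}\beta_k,\tag{3.2}$$
$$h_a(b)+h_b(a)=c(a,b),\tag{3.3}$$
$$d\beta_k=R_k^*H-H,\tag{3.4}$$
$$\dot\beta_a=\iota_aH-dh_a.\tag{3.5}$$
Trivialize $TK$ by $\theta^r$ and define $B\in\Omega^2(N\times K)$ by
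$$B_{(x,k)}\big((X,a),(Y,b)\big)=\beta_k(X+a,Y+b)+h_b(X)-h_a(Y)+\tfrac12\big(h_b(a)-h_a(b)\big).\tag{3.6}$$

**Proposition 3.3.** *Formula (3.6) is a bijection between $K$-actions of level $c$ on $E_H$ and $2$-forms $B$ with $D(H+B)=\Phi_c$. Transporting an action along $e^\varphi$ replaces $H+B$ by $H+B-D\varphi$.*

*Proof.* The equation $D(H+B)=\Phi_c$ says that $\partial B=\omega_c$ and $dB=\partial H+\eta_c$. Take tangent vectors $(X,a,a')$ and $(Y,b,b')$ at $(x,k,l)$, and put
$$U=X+a,\qquad V=Y+b,\qquad p=\operatorname{Ad}_ka',\qquad q=\operatorname{Ad}_kb'.$$
The three faces send the first vector to $(R_{k*}U,a')$, $(X,a+p)$ and $(X,a)$. The value of $\omega_c$ on the pair is $\frac12(c(a,q)-c(b,p))$.

*From (3.1)–(3.3) to $\partial B=\omega_c$.* By (3.1) and (3.2), the first face contributes
$$\beta_{kl}(U+p,V+q)-\beta_k(U,V)+h_q(U)-h_p(V)+\tfrac12\big(h_q(p)-h_p(q)\big).$$
Subtracting the second contribution and adding the third leaves
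$$\tfrac12\big(h_q(a)+h_a(q)\big)-\tfrac12\big(h_p(b)+h_b(p)\big).$$
By (3.3) this is the value of $\omega_c$.

*The converse.* Let $B$ be any $2$-form with $\partial B=\omega_c$. Define $\beta_k=B|_{N\times\{k\}}$ and $h_b(X)=B_{(x,e)}((X,0),(0,b))$. We evaluate $\partial B=\omega_c$ four times.

1. On vectors tangent to $N$ it gives (3.1). In particular $\beta_e=0$.
2. At $(x,e,l)$, on $(X,a,0)$ and $(Y,b,0)$, it gives $B_{(x,l)}=\beta_l(U,V)+B_{(x,e)}$ on the pair $(X,a),(Y,b)$.
3. At $(x,e,e)$, on $(0,a,0)$ and $(0,0,b)$, it gives $h_b(a)-B_{(x,e)}((0,a),(0,b))=\frac12c(a,b)$. The symmetric part is (3.3). The skew part, with item 2, gives (3.6).
4. At $(x,k,e)$, on $(X,0,0)$ and $(0,0,b')$, it gives $(R_k^*h_{b'})(X)=\beta_k(X,q)+h_q(X)$. This is (3.2).

*The remaining equations.* Assume $\partial B=\omega_c$ and put $T=dB-\partial H-\eta_c$, so that $\partial T=0$. By Cartan's formula,
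$$T|_{N\times\{k\}}=d\beta_k-R_k^*H+H,\qquad(\iota_{(0,a)}T)|_{N\times\{e\}}=\dot\beta_a+dh_a-\iota_aH.$$
So $T=0$ implies (3.4) and (3.5).

Suppose conversely that both restrictions vanish. Evaluate $\partial T=0$ at $(x,e,e)$ on $(0,0,a)$, $(Y,b,0)$ and $(Z,b_1,0)$. The first face contributes zero by assumption, and the third kills $(0,0,a)$. Hence $\iota_{(0,a)}T_{(x,e)}=0$, and so $T_{(x,e)}=0$. Evaluating at $(x,e,l)$ on vectors with zero last entry now gives $T_{(x,l)}=0$.

Finally, $e^\varphi$ turns $(H,\beta_k,h_a)$ into $(H-d\varphi,\ \beta_k+\varphi-R_k^*\varphi,\ h_a+\iota_a\varphi)$. By (3.6) this adds $\varphi(X,Y)-(R_k^*\varphi)(U,V)$ to the value of $B$. That is, it replaces $B$ by $B-\partial\varphi$. ∎

*Remark.* Actions of this kind come from [Š, BCG], and for compact groups they are described by the Cartan model [BCG, BH]. At level zero, (3.6) is essentially the description of multiplicative $2$-forms on action groupoids in [BCWZ]. See also [GPU] for noncompact groups and [PS] for the viewpoint of stacks.

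## §4. Formal Loop Group Actions on CDOs

In this section we translate the lifting problem into the language of §3 and solve it.

**§4.1. Setting: an arbitrary action.** Let $G$ be any Lie group acting on a $d$-manifold $P$, and $\lambda$ an $\operatorname{Ad}G$-invariant symmetric bilinear form on $\mathfrak g$. Let $L=GL_d(\mathbb R)$, and write $\operatorname{Tr}$ also for the form $\operatorname{Tr}(ab)$ on $\mathfrak l$.

The group $G\times L$ acts on the frame bundle $F$ of $P$. By (M) we identify $\hat H^*_{G\times L}(F)$ with $\hat H^*_G(P)$. Define $\hat p_1(P)_G$ by
$$-8\pi^2\hat p_1(P)_G=\widehat{\operatorname{Tr}}(F).$$
Its image in $H^4_G(P)$ is $p_1(P)_G$.

**Definition 4.2.** A *formal loop group action of level $\lambda$* on a sheaf of CDOs $\mathcal V$ consists of a smooth action of $G$ by vertex algebra automorphisms, given by $R_g^*$ in weight zero, and a linear map $J:\mathfrak g\to\mathcal V_1(P)$, such that
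$$g\cdot J(A)=J(\operatorname{Ad}_gA),\qquad\tfrac d{dt}\big|_0e^{tA}\cdot v=J(A)_0v,\qquad J(A)_1J(A')=\lambda(A,A').$$
Smoothness means that the coefficients of $g\cdot v$ in a model are jointly smooth in $g$ and the point.

*Remark.* The first two conditions give $J(A)_0J(A')=J([A,A'])$, so $J$ defines a map from the affine vertex algebra $V_\lambda(\mathfrak g)$. For connected $G$ this is the notion of inner $(\hat{\mathfrak g}_\lambda,G)$-action in [C, Definition 3.4].

**§4.3. From Courant algebroids to CDOs.** A *frame algebroid* will mean an exact Courant algebroid $E$ on $F$ with an $L$-action of level $\operatorname{Tr}$. Extend its map $\psi$ linearly over $C^\infty(F)$.

A vector field $X$ on $P$ has a natural lift $\hat X$ to $F$. Its components in each frame form a column-valued function $\underline X$ on $F$. Likewise a $1$-form $\alpha$ gives a row-valued function $\underline\alpha$.

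Let $\mathcal V_1(E)$ be the sheaf on $P$ of $L$-invariant sections $v$ of $E$ that are orthogonal to $\psi(\mathfrak l)$ and have anchor $\hat X$ for some $X$. Those with $X=0$ are the $1$-forms on $P$. Define
$$v_1w=\langle v,w\rangle,\qquad v_0w=[v,w],\qquad v_{-1}f=fv+\psi(\underline X\;\underline{df})+\underline{df}\;d\underline X.\tag{4.1}$$
No choices are involved, so the construction commutes with diffeomorphisms of $P$.

**Lemma 4.4.** *Over a coordinate ball $U$, there is exactly one frame algebroid $E$ up to isomorphism, and its automorphisms are the maps $e^\varphi$ with $\varphi$ a closed $2$-form on $U$. With the products (4.1), $\mathcal V_1(E)$ is isomorphic to the vertex algebroid of the model.*

*Proof.* Here $F=U\times L$, and $\hat H^*_L(F)=\hat H^*(U)$ by (M). Since $H^3(U)=0$, Proposition 3.3 gives uniqueness and the automorphisms. It remains to exhibit one $E$ and compute with it.

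Let $a^\ell$ and $a^r$ be the left- and right-invariant vector fields on $L$. Take $H=-\eta_{\operatorname{Tr}}$ and $\beta=0$, and put
$$\psi(a)=a^\ell+\tfrac12\operatorname{Tr}(a\theta^\ell),\qquad\chi(a)=a^r-\tfrac12\operatorname{Tr}(a\theta^r).$$
The Maurer–Cartan equations give $\iota_{a^\ell}H=\frac12d\operatorname{Tr}(a\theta^\ell)$ and $\iota_{a^r}H=-\frac12d\operatorname{Tr}(a\theta^r)$. The first identity is (3.5), and (3.1)–(3.4) are clear, so we have a frame algebroid. The second says that $[\chi(a),-]=\mathcal L_{a^r}$. The sections $\chi(a)$ are $L$-invariant, and
$$\langle\chi(a),\psi(b)\rangle=0,\qquad\langle\chi(a),\chi(b)\rangle=-\operatorname{Tr}(ab),\qquad[\chi(a),\chi(b)]=-\chi([a,b]).$$

Extend $\chi$ linearly over $C^\infty(U)$. The section $sX=X+\chi(X')$ has anchor $\hat X$, so $\mathcal V_1(E)=s(TU)\oplus T^*U$. The identities (2.1) are immediate. The Leibniz rules of §3.1 give $\langle sX,sY\rangle=-\operatorname{Tr}(X'Y')$ and
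$$[sX,sY]=[X,Y]+\chi\big(X(Y')-Y(X')-[X',Y']\big)-\operatorname{Tr}(dX'\cdot Y').$$
The argument of $\chi$ equals $[X,Y]'$. This proves the last two lines of (2.2) with $s$ in place of $\sigma$.

For the first line, let $f'$ be the row $(\partial_if)$. At a frame $u\in L$ we have $\underline X=u^{-1}X$ and $\underline{df}=f'u$. Therefore
$$\psi(\underline X\;\underline{df})=\chi(Xf')+f'\theta^rX,\qquad\underline{df}\;d\underline X=f'dX-f'\theta^rX,$$
where all products are matrix products. Since $(fX)'=fX'+Xf'$, we get $(sX)_{-1}f=s(fX)+f'dX$. ∎

It follows that $\mathcal V_1(E)$ freely generates a sheaf of CDOs $\mathcal V(E)$ on $P$.

**Proposition 4.5.** *The functor $E\mapsto\mathcal V(E)$ is an equivalence from the groupoid of frame algebroids to the groupoid of sheaves of CDOs on $P$.*

*Proof.* The automorphism $e^\varphi$ induces $v\mapsto v+\iota_X\varphi$. By Lemma 4.4 and §2.1, the functor is therefore fully faithful over coordinate balls, and every sheaf of CDOs is locally in its essential image. Objects and morphisms glue on both sides, so the claim follows. ∎

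*Remark.* This is a connection-free variant of Bressler's comparison between vertex algebroids and Courant extensions of the Atiyah algebroid [Br], combined with the description of such extensions by reduction [Š, BH]. The sections $\psi,\chi$ are the familiar trivialization of the Courant algebroid of a Lie group [ABM].

**Proposition 4.6.** *Formal loop group actions of level $\lambda$ on $\mathcal V(E)$ correspond bijectively, and naturally in $E$, to extensions of the $L$-action on $E$ to a $(G\times L)$-action of level $\lambda\oplus\operatorname{Tr}$.*

*Proof.* Such an extension consists of a $G$-action of level $\lambda$ that commutes with $L$ and fixes $\psi(\mathfrak l)$, and whose sections $\psi(A)$ are $L$-invariant and orthogonal to $\psi(\mathfrak l)$. As $A^F$ is the natural lift of $A^P$, this last requirement says that $\psi(A)\in\mathcal V_1(E)$. On the other side, the derivative condition in weight zero says that $J(A)$ has symbol $A^P$. So we put $J(A)=\psi(A)$.

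By Proposition 4.5 and naturality, lifts of $g\in G$ to $\mathcal V(E)$ correspond to lifts to $E$ that commute with $L$ and fix $\psi(\mathfrak l)$. This correspondence respects composition. The equivariance and level conditions are the same on both sides.

It remains to compare smoothness and the derivative conditions. On $\mathcal V(E)$ it suffices to test these in weights at most $1$, because those weights generate and all products are bidifferential operators. Write $E=E_H$ and use the notation of §3. For $v$ with anchor $\hat X$,
$$g\cdot v-R_g^*v=\iota_{R_g^*\hat X}\beta_g.$$
The values of the fields $\hat X$ span every tangent space of $F$. So the action on $\mathcal V_1(E)$ is smooth exactly when $\beta$ is. In that case
$$\tfrac d{dt}\big|_0e^{tA}\cdot v-[\psi(A),v]=\iota_{\hat X}(\dot\beta_A-\iota_AH+dh_A),$$
and for the same reason this vanishes for all $v$ exactly when (3.5) holds. ∎

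**§4.7. The obstruction class.** The restriction $C^*_{G\times L}(F)\to C^*_L(F)$ is surjective. By (M) and the five lemma, its kernel $C^*_{\rm rel}$ computes $\hat H^*(P_G,P)$.

Given $\mathcal V$, choose an isomorphism $\mathcal V\cong\mathcal V(E_H)$. Let $\tau\in C^3_L(F)$ be the primitive of $\Phi_{\operatorname{Tr}}$ describing the $L$-action, and extend it to any $\tilde\tau\in C^3_{G\times L}(F)$. Define
$$o(\mathcal V,\lambda)=-2\,[\Phi_{\lambda\oplus\operatorname{Tr}}-D\tilde\tau]\in\hat H^4(P_G,P).$$
Changing the extension alters the cocycle by a relative coboundary. Changing $E_H$ replaces $\tau$ by $\tau-D\varphi$, which extends to $\tilde\tau-D\varphi$. So the class is well defined. Its image in $\hat H^4_G(P)$ is $\hat\lambda(P)-8\pi^2\hat p_1(P)_G$.

We can now prove the main theorem.

**Theorem 4.8.** *Let $G$ be any Lie group acting on any manifold $P$.*

*(a) A sheaf of CDOs $\mathcal V$ admits a formal loop group action of level $\lambda$ if and only if $o(\mathcal V,\lambda)=0$. These actions then form a torsor over $\hat H^3(P_G,P)$.*

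*(b) Some sheaf of CDOs admits such an action if and only if*
$$8\pi^2\hat p_1(P)_G=\hat\lambda(P)\quad\text{in }\hat H^4_G(P).$$
*The isomorphism classes of sheaves with such an action then form a torsor over $\hat H^3_G(P)$, and each has automorphism group $\hat H^2_G(P)$.*

*(c) If the action is proper, the conditions in (a) and (b) are equivalent to their images in $H^4(P_G,P)$ and $H^4_G(P)$.*

*(d) Given such an action, $\mathcal V$ has a $G$-invariant conformal structure making every $J(A)$ primary if and only if $\det TP$ has an invariant flat connection $\nabla$ with $\nabla_{A^P}=\mathcal L_{A^P}$ for all $A$. This holds for every proper action.*

*Proof.* (a) By Propositions 4.6 and 3.3, the actions correspond to the extensions $\tilde\tau$ of $\tau$ with $D\tilde\tau=\Phi_{\lambda\oplus\operatorname{Tr}}$. One exists exactly when $o(\mathcal V,\lambda)=0$. They form a torsor over the relative $3$-cocycles, and $C^2_{\rm rel}=0$.

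(b) By Propositions 4.5, 4.6 and 3.3, the groupoid of sheaves with an action is equivalent to the following one. Its objects are the primitives of $\Phi_{\lambda\oplus\operatorname{Tr}}$ in $C^3_{G\times L}(F)$. Its morphisms $\tilde\tau\to\tilde\tau'$ are the $\varphi\in C^2_{G\times L}(F)$ with $D\varphi=\tilde\tau-\tilde\tau'$. All three claims follow.

(c) By (V), the quotient of the full double complex by $C^*_G(P)$ has no cohomology in degrees $\ge3$. Hence $\hat H^n_G(P)\to H^n_G(P)$ is surjective for $n=3$ and bijective for $n=4$. Since $\hat H^n(P)=H^n(P)$ for $n=3,4$, the five lemma gives $\hat H^4(P_G,P)\cong H^4(P_G,P)$.

(d) Present $\mathcal V$ using a connection $\nabla'$ on $TP$ with curvature $R$. By [C, Theorem 2.5], conformal structures $\nu$ correspond to $1$-forms $\omega$ with $d\omega=\operatorname{Tr}R$, through
$$\nu_1v=\operatorname{Tr}(\nabla'_X-\mathcal L_X)-\omega(X).$$
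Equivalently, they correspond to flat connections $\nabla=\det\nabla'-\omega$ on $\det TP$, through $\nu_1v=\nabla_X-\mathcal L_X$. This last formula involves no choices, so the correspondence is $G$-equivariant. The element $J(A)$ is primary exactly when $\nu_1J(A)=0$, which proves the criterion. A proper action preserves a Riemannian metric, and declaring the local real unit sections of $\det TP$ parallel gives a suitable $\nabla$. ∎

**Corollary 4.9.** *If $G$ is compact, connected and semisimple, and $P$ is connected, then every sheaf of CDOs on $P$ admits a formal loop group action at exactly one level.*

*Proof.* The space $BG$ is simply connected and $H^p(BG,\mathrm{pt})=0$ for $p<4$. The relative Serre spectral sequence therefore shows that pullback is an isomorphism
$$(\operatorname{Sym}^2\mathfrak g^\vee)^G=H^4(BG,\mathrm{pt})\to H^4(P_G,P).$$
It sends $\lambda$ to $o(\mathcal V,\lambda)-o(\mathcal V,0)$. Now apply Theorem 4.8(a),(c). ∎

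*Remark.* For $P=G=SU(2)$ with the translation action, $H^4_G(P)=0$. So $8\pi^2p_1(P)_G=\lambda(P)$ holds for all $\lambda$, although each sheaf of CDOs admits only one level. Thus the "if" part of [C, Theorem 3.11] needs the freedom to change the sheaf. In the proof given there, a Cartan primitive may have a $3$-form component, and absorbing that component changes the CDOs.

The next two examples show that properness cannot be dropped from Theorem 4.8(c).

**Example 4.10. Homogeneous spaces.** Let $P=K\backslash G$ for a closed subgroup $K$, with isotropy representation $\rho$. Then $G\times L$ is transitive on $F$, with stabilizer the graph of $\rho$. By (M), the obstruction is the class of $\Phi_c$ on a point, where $c=\lambda|_{\mathfrak k}+\lambda_\rho$.

The only exact Courant algebroid on a point is $0$. It has one action of level $0$ and none of any other level. By Proposition 3.3, a sheaf of CDOs with an action of level $\lambda$ therefore exists if and only if
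$$\lambda|_{\mathfrak k}=-\lambda_\rho,$$
and it is unique up to a unique isomorphism. Compare [GMS3] for algebraic flag varieties.

Take $G=SL_3(\mathbb R)$, $P=\mathbb{RP}^2$ and $\lambda=m\operatorname{Tr}$. The subalgebra $\mathfrak{sl}_2\subset\mathfrak k$ forces $m=-1$. The element $\operatorname{diag}(2,-1,-1)$ forces $6m=-18$. So no level is possible. Yet $H^4_G(P)=H^4(BO(2))$ detects only the restriction to $\mathfrak{so}_2$, and the topological equation holds for $m=-1$.

**Example 4.11. A flow.** Let $\mathbb R$ act on $\mathbb R^2$ by the complete vector field
$$X=\frac{r^2}{1+r^2}\,\partial_r+(1+r)s\,\partial_s.$$
All topological obstructions vanish. The origin is the only point with nontrivial stabilizer, and there the condition of Example 4.10 holds with $\lambda=-1$.

Every sheaf of CDOs on $\mathbb R^2$ is isomorphic to the model. By (2.1) and (2.2), a current $J=\sigma X+\alpha$ satisfies, along $s=0$,
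$$J_1J=-\operatorname{Tr}(X'X')+2\alpha(X)=-1-2r+O(r^2).$$
This is never constant, so there is no lift. The refined class thus detects more than topology and stabilizers together.

**§4.12. Generalization to varieties.** Let an affine algebraic group $G$ act on a smooth complex variety $P$. A sheaf of CDOs now means the vertex algebra freely generated by a Zariski sheaf of vertex algebroids over $(\mathcal O_P,T^*P,TP)$ [GMS2]. In Definition 4.2, replace "smooth" by "regular". Let $\hat H^*_G(P)$ be the hypercohomology of algebraic forms of degree $\ge2$ on the nerve; (M) remains valid [Be]. With $L=GL_d(\mathbb C)$, the formula of §4.1 defines a refinement $\widehat{ch}_2(P)_G$ of the equivariant second Chern character.

**Theorem 4.13.** *Theorem 4.8(b) holds in this setting with $\widehat{ch}_2$ in place of $\hat p_1$. If $G$ is reductive and $P$ is projective, the existence criterion is equivalent to $8\pi^2ch_2(P)_G=\lambda(P)$ in $H^4_G(P)$.*

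*Proof.* Two steps of the argument need to be changed.

First, a Courant algebroid on $N$ need only split over the members $U_i$ of an affine cover. Replace the action groupoid by the Morita equivalent one whose arrows are the $(x,i,k,j)$ with $x\in U_i$ and $xk\in U_j$. Its nerve consists of affine varieties, so global forms compute $\hat H^*_K(N)$. An algebroid with an action and local splittings is a solution $(H^i,\beta^{ij}_k,h^i_a)$ of (3.1)–(3.5), where the $\beta^{ij}_e$ are the gluing maps. The proof of Proposition 3.3 only evaluates forms at arrows and at composable pairs. It therefore applies as written, with $e$ meaning an identity arrow.

Second, there is no Poincaré lemma. Let $U$ be affine with étale coordinates. By [GMS2], every sheaf of CDOs on $U$ is obtained by adding $\iota_Y\iota_XH$ to the last line of (2.2), for a closed $3$-form $H$. The isomorphisms between these sheaves are the $2$-forms $\varphi$ with $d\varphi=H-H'$. By Proposition 3.3 and (M), frame algebroids over $U$ have the same description, with $H$ added to the $3$-form in Lemma 4.4. The calculation in that lemma matches the two descriptions. Propositions 4.5 and 4.6 and Theorem 4.8(b) now follow as before.

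For $G$ reductive and $P$ projective, the Hodge-to-de Rham spectral sequence of $[P/G]$ degenerates at its first page [T, KP]. Hence $\hat H^4_G(P)\to H^4_G(P)$ is injective. ∎

## §5. CDOs on Principal Bundles

We return to smooth manifolds. This section introduces a filtration in which vector fields and $1$-forms have opposite degrees, and uses it to find the invariant subalgebra.

**§5.1. A filtration.** Let $\mathcal F_p\mathcal V$ be the subsheaf locally spanned by the words
$$v^1_{-n_1}\cdots v^r_{-n_r}\,\alpha^1_{-m_1}\cdots\alpha^s_{-m_s}f,\qquad r-s\le p,\tag{5.1}$$
where $v^i\in\mathcal V_1$, the $\alpha^j$ are $1$-forms, and $n_i,m_j>0$.

For a vector bundle $E$, put $\mathbb S(E)=\bigotimes_{n\ge1}\operatorname{Sym}E^{(n)}$, where $E^{(n)}$ is a copy of $E$ of weight $n$. Let $\iota^{(n)}_X$ be the derivation that contracts $T^*P^{(n)}$ with $X$.

**Lemma 5.2.** *The filtration is finite in each weight. There is a natural isomorphism $\operatorname{gr}\mathcal V\cong\mathbb S(TP\oplus T^*P)$ that sends (5.1), in degree $r-s$, to $f\prod X_i^{(n_i)}\prod(\alpha^j)^{(m_j)}$, where $X_i$ is the symbol of $v^i$.*

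*If $v\in\mathcal V_1$ has symbol $X$, then $v_0$ preserves the filtration. For $n>0$, the operators $v_{-n}$ and $v_n$ raise it by at most one. They induce multiplication by $X^{(n)}$ and the operator $n\,\iota_X^{(n)}$ respectively.*

*Proof.* Work in a model. For $n\ne0$ give $y_{i,n}$ degree $1$ and $x^i_n$ degree $-1$. Give functions and $\partial_i$ degree $0$. By Taylor expansion, $f_0-f$ has degree $\le-2$, and $f_n$ has degree $\le-1$ for $n\ne0$. The normally ordered expansions then give, for $n\neq0$,
$$\alpha_n=-n\,\alpha(\partial_i)\,x^i_n+(\text{degree}\le-2),\qquad v_n=X^iy_{i,n}+(\text{degree}\le0).$$
They also show that $v_0$ has degree $\le0$.

So (5.1) has degree at most $r-s$, with the stated leading term once we identify $y_{i,-n}$ with $\partial_i^{(n)}$ and $nx^i_{-n}$ with $(dx^i)^{(n)}$. Conversely, every monomial of the model is a word. Hence $\mathcal F$ is the filtration by degree. The identification is independent of the chart because it is determined by its values on words. ∎

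**Theorem 5.3.** *Let $\pi:P\to M$ be a principal bundle for any Lie group $G$, and let $\mathcal V$ carry a formal loop group action of any level. Let $\mathcal A\subset\pi_*\mathcal V$ consist of the $G$-invariant sections killed by all $J(A)_n$ with $n\ge0$. Then $\mathcal A(M)$ is freely generated by a vertex algebroid over $(C^\infty(M),\Omega^1(M),\Gamma(TP)^G)$, and*
$$\operatorname{gr}\mathcal A(M)=\Gamma\big(M;\,\mathbb S(TP/G\oplus T^*M)\big).$$

*Proof.* Clearly $\mathcal A_0=C^\infty_M$. By (2.1), the $1$-forms in $\mathcal A_1$ are the basic ones.

We claim that every invariant vector field $Y$ is the symbol of an element of $\mathcal A_1(M)$. Write $\mathcal V=\mathcal V(E)$ and use Proposition 4.6. The manifold $F$ is a principal $(G\times L)$-bundle over $M$. The equivariant subbundle $\psi(\mathfrak g\oplus\mathfrak l)^\perp\subset E$ maps onto $TF$, since any vector of $E$ can be corrected by a covector with prescribed values along the orbit. After descending to $M$ this surjection splits. So $\hat Y$ has an invariant lift orthogonal to $\psi(\mathfrak g\oplus\mathfrak l)$, and this lift lies in $\mathcal A_1(M)$.

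Put $\Sigma=\Gamma(M;\mathbb S(TP/G\oplus T^*M))$. By Lemma 5.2, the leading term of an element of $\mathcal A(M)$ is $G$-invariant and is killed by every $\iota^{(n)}_{A^P}$. Hence $\operatorname{gr}\mathcal A(M)\subset\Sigma$.

Let $V^f$ be the vertex algebra freely generated by the vertex algebroid of $\mathcal A(M)$. By the PBW theorem [C, §A.11], $V^f$ is filtered by the types $(n_i;m_j)$ of words, and the graded pieces are the corresponding summands of $\Sigma$. Lift each summand linearly into the span of the words of its type. This gives a linear bijection $\Sigma\to V^f$.

The composite $\Sigma\to V^f\to\mathcal A(M)$ sends each homogeneous element to an element having it as leading term. Since $\operatorname{gr}\mathcal A(M)\subset\Sigma$ and the filtration is finite in each weight, the composite is bijective. Therefore so is $V^f\to\mathcal A(M)$. ∎

*Remark.* For connected $G$, the algebra $\mathcal A(M)$ is the centralizer considered in [C, §4.4]. There it was determined for $P=G$ at irrational level. For algebraic groups the case $P=G$ is known at all levels [AG].

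## §6. Associated Modules and Algebras over CDOs

In this section the same filtration is applied to the Feigin complex.

**§6.1. Setting: a locally free action.** Suppose $\mathfrak g\to T_xP$ is injective for all $x$, and let $T_\perp$ be the cokernel bundle. Let $\mathcal V$ carry a formal loop group action of level $\lambda$. Let $W=\bigoplus_{n\ge0}W_n$ be a graded module over the affine algebra of level $-\lambda-\lambda_{\rm ad}$. We assume that each $W_n$ is a finite-dimensional $G$-module whose derivative is given by the zero modes, and that $gA_ng^{-1}=(\operatorname{Ad}_gA)_n$.

Fix a basis $t_a$ of $\mathfrak g$. The ghost system $\Lambda$ is the exterior algebra on generators $\phi^a_{-n}$ ($n\ge0$) of degree $1$ and $\bar\phi_{a,-n}$ ($n>0$) of degree $-1$. Its modes satisfy $[\bar\phi_{a,n},\phi^b_m]=\delta_a^b\delta_{n,-m}$. The Feigin complex [C, §5.2] is the complex of sheaves
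$$\mathcal C=\Lambda\otimes\mathcal V\otimes W,\qquad Q=q_0+\sum_{n\in\mathbb Z}\phi^a_{-n}\big(J(t_a)_n+t^W_{a,n}\big),$$
where the cubic term $q_0$ acts on $\Lambda$ alone. Its global sections compute $H^{\frac\infty2+*}(\hat{\mathfrak g},\mathcal V(P)\otimes W)$.

The diagonal $G$-action commutes with $Q$. Its derivative $\ell_a$ along $t_a$ satisfies Cartan's formula
$$[Q,\bar\phi_{a,0}]=\ell_a.\tag{6.1}$$
Filter $\mathcal C$ by $\Lambda\otimes\mathcal F_p\mathcal V\otimes W$, and put $\mathcal M=\mathbb S(T_\perp\oplus T_\perp^*)\otimes W$.

**Lemma 6.2.** *The cohomology sheaves of $\mathcal C$ vanish in nonzero degrees. The zeroth one, $\mathcal H$, satisfies $\operatorname{gr}\mathcal H=\mathcal M^{\mathfrak g}$.*

*Proof.* By Lemma 5.2, $Q$ raises the filtration by at most one, and its leading part is
$$d_0=\sum_{n>0}\Big(\phi^a_n\,(t_a^P)^{(n)}+n\,\phi^a_{-n}\,\iota^{(n)}_{t_a^P}\Big).$$
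Shifting the filtration by the cohomological degree gives a spectral sequence that begins with $d_0$. It converges because the filtration is finite in each weight.

The operator $d_0$ is linear over $C^\infty_P$, and the complex it defines is a tensor product with two factors for each $n$. The first is the Koszul complex $\wedge^*\mathfrak g\otimes\operatorname{Sym}TP$ of the injection $\mathfrak g\to TP$. Its cohomology is $\operatorname{Sym}T_\perp$, in degree zero. The second is the polynomial de Rham complex $\wedge^*\mathfrak g^\vee\otimes\operatorname{Sym}T^*P$ along $\mathfrak g$. Its cohomology is $\operatorname{Sym}T_\perp^*$, in degree zero. Hence the first page is
$$\wedge^*\mathfrak g^\vee\otimes\mathcal M,$$
where the exterior algebra is generated by the $\phi^a_0$.

The operator $\bar\phi_{a,0}$ preserves the unshifted filtration and anticommutes with $d_0$. On the first page it acts as contraction $\iota_a$, and (6.1) gives $[d_1,\iota_a]=\ell_a$. These identities determine $d_1$ by induction on exterior degree. So $d_1$ is the Chevalley–Eilenberg differential.

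The first page is thus the de Rham complex along the orbit foliation, with coefficients in a bundle that is flat along the leaves. By the Poincaré lemma with parameters, its only cohomology sheaf is $\mathcal M^{\mathfrak g}$, in degree zero. All later differentials vanish for degree reasons. ∎

**Theorem 6.3.** *(a) For every locally free action and every $k$,*
$$H^{\frac\infty2+k}\big(\hat{\mathfrak g},\mathcal V(P)\otimes W\big)\cong H^k(P;\mathcal H).$$

*(b) Let $\pi:P\to M$ be a principal $G$-bundle, and put $\mathcal E_W=(\pi_*\mathcal H)^G$. Then $\mathcal H=\pi^{-1}\mathcal E_W$ and*
$$\operatorname{gr}\mathcal E_W=\mathbb S(TM\oplus T^*M)\otimes(P\times_GW).$$
*If $G$ is connected, the group in (a) is $\mathcal E_W(M)\otimes H^k(G)$.*

*Proof.* (a) In each weight, $\mathcal C$ is a bounded complex whose terms have finite filtrations with fine quotients. By Lemma 6.2 it is an acyclic resolution of $\mathcal H$.

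(b) Let $z$ be a local cocycle. For small $A=A^at_a$, formula (6.1) gives, on a smaller open set,
$$e^A\cdot z-z=Q\int_0^1e^{tA}\cdot(A^a\bar\phi_{a,0}z)\,dt.$$
So local sections of $\mathcal H$ are locally fixed by elements near the identity. This means that $G$ acts continuously on the étalé space of $\mathcal H$. Such sheaves descend along a principal bundle, and descent is exact. With Lemma 6.2 this proves the first two claims.

A connected $G$ retracts onto a compact subgroup, and its translations act trivially on $H^*(G)$. Homotopy invariance and proper base change therefore give $R^k\pi_*\pi^{-1}\mathcal E_W=\mathcal E_W\otimes H^k(G)$. The sheaf $\mathcal E_W$ is acyclic because its graded pieces are fine. The Leray spectral sequence finishes the proof. ∎

*Remark.* For connected $G$, the space $\mathcal E_W(M)$ is the associated module $\Gamma^{\rm ch}(\pi,W)$ of [C, Definition 5.5]. For the spinor representation, its graded pieces agree with those found in [C, §7.15]. The case where $M$ is a point is the smooth counterpart of a theorem of Arkhipov and Gaitsgory [AG].

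**Theorem 6.4.** *For any Lie group $G$ and any principal $G$-bundle $P\to M$, the functor $\mathcal V\mapsto\mathcal E_{\mathbb C}$ is an equivalence from the groupoid of sheaves of CDOs on $P$ with a formal loop group action of level $-\lambda_{\rm ad}$ to the groupoid of sheaves of CDOs on $M$.*

*Proof.* Since $Q$ is a derivation, $\mathcal E_{\mathbb C}$ is a sheaf of vertex algebras. The map $u\mapsto[1\otimes u]$ is a filtered homomorphism $\mathcal A\to\mathcal E_{\mathbb C}$. On graded pieces it is induced by the projection $TP/G\to TM$.

Trivialize $P$ over a coordinate ball $U$. By Theorem 5.3, there are $p_i\in\mathcal A_1(U)$ whose symbols are the fields $\partial_i$ on $U\times G$. After subtracting $\frac12(p_{i,1}p_j)dx^j$ from $p_i$, we may assume that $p_{i,1}p_j=0$.

The symbols commute, so $p_{i,0}p_j=H_{ijk}dx^k$ for some functions $H_{ijk}$. These are skew in $i,j$ by skew-symmetry of the vertex algebra. They are skew in $j,k$ because $p_{i,0}$ is a derivation of the pairing. By (2.1), the identity $[p_{i,0},p_{j,0}]p_k=(p_{i,0}p_j)_0p_k$ reads
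$$\partial_iH_{jkl}-\partial_jH_{ikl}=-\partial_kH_{ijl}+\partial_lH_{ijk}.$$
So $H$ is a closed $3$-form. Adding $\iota_{\partial_i}\varphi$ to $p_i$ preserves the pairing and adds $d\varphi$ to $H$. By the Poincaré lemma we may assume $H=0$.

The fields of the $p_i$ now commute, and $p_{i,0}f=\partial_if$. These are the relations from which (2.2) is derived, so $X\mapsto p_{i,-1}X^i$ satisfies (2.2). We obtain a homomorphism from the model on $U$ to $\mathcal A|_U$. Its composite with $\mathcal A\to\mathcal E_{\mathbb C}$ is the identity of $\mathbb S(TU\oplus T^*U)$ on graded pieces, and hence an isomorphism. Thus $\mathcal E_{\mathbb C}$ is a sheaf of CDOs.

Finally, (M) gives $\hat H^*_G(U\times G)=\hat H^*(U)$. By Theorem 4.8(b), over $U$ each of the two groupoids has exactly one isomorphism class, and its automorphisms are the closed $2$-forms $\varphi$ on $U$. The automorphism $\pi^*\varphi$ sends $p_i$ to $p_i+\iota_{\partial_i}\varphi$, so it induces $\varphi$. The functor is therefore an equivalence over coordinate balls. Objects and morphisms glue over $M$ on both sides, so it is an equivalence. ∎
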